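\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qu}[theorem]{Open problem}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{theorem}{Theorem}{Theorems}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\let\leq\leqslant
\let\geq\geqslant

\title{When are there infinitely many minimal induced Ramsey graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A graph is induced Ramsey for $(H_1,\dots,H_r)$ if every $r$-coloring of its edges contains, for some $i$, an induced copy of $H_i$ in color $i$. The problem of deciding when there are infinitely many minimal Ramsey graphs goes back to Burr, Erd\H os, and Lov\'asz and to Ne\v set\v ril and R\"odl. We solve its induced version for all graphs and any number of colors: there are infinitely many vertex-minimal induced Ramsey graphs if and only if every $H_i$ has an edge and at least two of them have more than one.
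\end{abstract}

Let $H_1,\dots,H_r$ be graphs, where $r\geq2$. A coloring of the edges of a graph $F$ with the colors $1,\dots,r$ is \emph{good} if, for every $i$, no induced copy of $H_i$ in $F$ has all its edges in color $i$. We say that $F$ is \emph{induced Ramsey} for $(H_1,\dots,H_r)$ if it has no good coloring. Such graphs always exist, by a theorem of Deuber \cite{Deuber}, Erd\H os--Hajnal--P\'osa \cite{EHP}, and R\"odl \cite{Rodl}. An induced Ramsey graph is \emph{minimal} if all its proper induced subgraphs have good colorings.\footnote{Adding an edge can destroy the induced Ramsey property, but adding a vertex cannot. Thus a graph is induced Ramsey precisely when it contains a minimal one as an induced subgraph. We count graphs up to isomorphism.}

Which graphs have infinitely many minimal Ramsey graphs? This question was first studied by Burr, Erd\H os, and Lov\'asz \cite{BEL}, who treated cliques, and by Ne\v set\v ril and R\"odl \cite{NR}, who treated non-bipartite graphs, $3$-connected graphs, and forests other than star forests. Most later work concerns two colors and the ordinary setting, where neither copies nor subgraphs need be induced. There the number of minimal graphs is finite if one of $H_1,H_2$ is a matching \cite{BEFS}, and for two stars the answer depends on the parities of their sizes \cite{BEFRS}. Graphs with cycles were handled by R\"odl and Ruci\'nski \cite{RodlRucinski}, by \L uczak \cite{Luczak}, and through the proof of the Kohayakawa--Kreuter conjecture \cite{CMSW}. See Mao \cite{Mao} for the recent resolution of the conjectures of Burr, Erd\H os, Faudree, and Schelp on this problem.

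In the induced setting, the case where all the $H_i$ equal one graph that is not a star forest can be deduced from known sparse Ramsey theorems \cite{RodlRucinski,ReiherRodl}. To my knowledge, the general problem has remained open. We solve it here, and find that the exceptions for matchings and stars disappear.

\begin{theorem}\label{thm:main}
There are infinitely many minimal induced Ramsey graphs for $(H_1,\dots,H_r)$ if and only if every $H_i$ has at least one edge, and at least two of the $H_i$ have at least two edges.
\end{theorem}

Call $F$ an \emph{$L$-host} if it is induced Ramsey, but each of its induced subgraphs on at most $L$ vertices has a good coloring. Our task is to construct an $L$-host for every $L$. Sparse graphs cannot always serve, since a large induced matching is induced Ramsey for matchings, and a large induced star is induced Ramsey for stars. Several of our hosts will therefore be dense, and it is their non-edges that will be arranged in a tree-like way.

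Until the proof of \cref{thm:main}, we assume that every $H_i$ has at least two edges and no isolated vertices. We rely on two known results. A hypergraph has \emph{girth greater than $g$} if, for every set $S$ of at most $g$ vertices, the incidence graph between $S$ and the hyperedges is a forest.

\begin{lemma}[Erd\H os--Hajnal \cite{EH}]\label{lem:EH}
For all $s,g,k\geq2$, there is an $s$-uniform hypergraph of girth greater than $g$ and chromatic number greater than $k$.
\end{lemma}

A \emph{forest of copies} is a family of graphs that can be ordered so that each member meets the union of the earlier ones either in at most one vertex, or in exactly two vertices which form an edge both of that member and of an earlier one.

\begin{lemma}[The girth Ramsey theorem of Reiher and R\"odl \cite{ReiherRodl}]\label{lem:RR}
For every graph $K$ and all $r,n$, there are a graph $F$ and a family $\mathcal K$ of induced copies of $K$ in $F$ such that every $r$-coloring of $E(F)$ makes some member of $\mathcal K$ monochromatic, and every subfamily of $\mathcal K$ of size at most $n$ is contained in a subfamily of $\mathcal K$ that is a forest of copies.
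\end{lemma}

We use \cref{lem:RR} in the following form.

\begin{lemma}\label{lem:pieces}
For every $L$, there is a graph $F$ whose vertices and edges are covered by induced subgraphs, called pieces, with the following properties. Each piece has a type $i$ and is isomorphic to $H_i$. In every $r$-coloring of $E(F)$, some piece has all its edges colored by its type. Finally, for every set $S$ of at most $L$ vertices there are pieces $P_1,\dots,P_m$, each sharing at most one edge with the union of the earlier ones, such that every $Z\subseteq S$ satisfies one of the following.
\begin{enumerate}
\item $Z$ is contained in some $P_j$.
\item There is a partition $Z=A\cup X\cup B$, where $A$ and $B$ are non-empty, $X$ is a clique of $F$ with $0\leq |X|\leq2$, and no piece of $F$ meets both $A$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \cref{lem:RR} to the disjoint union $K=H_1\sqcup\dots\sqcup H_r$, with $n=L^2$. Delete the vertices and edges that lie in no member of $\mathcal K$, and divide each member into its $r$ pieces. Only the last property needs proof.

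For every vertex of $S$, and every pair in $S$ that lies in some piece, choose a piece containing it. The members of $\mathcal K$ containing the chosen pieces lie in a forest of copies. Dividing its members into pieces gives a forest of copies $P_1,\dots,P_m$. Let $X_j$ be the set of vertices that $P_j$ shares with earlier pieces, and form a tree by joining each $P_j$ with $j\geq2$ to an earlier piece containing $X_j$. The pieces containing any given vertex then form a subtree.

If the subtrees of the vertices of $Z$ pairwise intersect, they have a common node, and (a) holds. Otherwise two of them are separated by an edge of the tree, say the one joining $P_j$ to an earlier piece. Put $X=Z\cap X_j$, and divide $Z\setminus X$ into $A$ and $B$ according to the two sides of this edge. None of $P_1,\dots,P_m$ meets both $A$ and $B$. By our initial choice of pieces, no other piece does either.
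\end{proof}

A graph is a \emph{join} if its vertices can be divided into two non-empty sets with all edges between them present. It is a \emph{near-join} if deleting some clique of at most two vertices, possibly empty, leaves a join. Parts (b) and (c) of the next lemma are direct applications of the girth Ramsey theorem. For part (a), we first fill in almost all of the non-edges.

\begin{lemma}\label{lem:general}
An $L$-host exists for every $L$ in each of the following cases.
\begin{enumerate}
\item Some $H_i$ is not a near-join.
\item At least two of the $H_i$ contain cycles.
\item All the $H_i$ are forests, and at least two of them are not star forests.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be given by \cref{lem:pieces}, and let $S$ be a set of at most $L$ vertices.

(a) Say that $H_1$ is not a near-join. Form $F^+$ from $F$ by adding an edge between every two vertices that lie in no common piece. The pieces remain induced, so $F^+$ is induced Ramsey.

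Color $P_1,\dots,P_m$ in turn, so that in a piece of type $i$, exactly one edge has a color other than $i$. This is possible because each piece has at least two edges, at most one of which has already been colored. No $P_j$ now contains an induced $H_i$ in color $i$: if its type is $i$, such a copy would be all of $P_j$, and otherwise it has at most one edge of color $i$. Every edge of $F[S]$ has been colored, since its two ends cannot satisfy \cref{lem:pieces}(b). Give color $1$ to the remaining edges of $F^+[S]$.

Suppose that $Z\subseteq S$ induces in $F^+$ a copy of $H_i$ in color $i$. Then $Z$ has a partition as in \cref{lem:pieces}(b). All pairs between $A$ and $B$ are added edges, and so have color $1$. Hence $i=1$ and $H_1$ is a near-join, a contradiction. Thus $F^+$ is an $L$-host.

(b) Call a graph \emph{inseparable} if its vertex set has no partition $A\cup X\cup B$ in which $A$ and $B$ are non-empty, there are no edges between them, and $X$ is a clique of size at most two. Cycles are inseparable, and every inseparable graph on at least three vertices contains a cycle. By \cref{lem:pieces}, every inseparable induced subgraph of $F[S]$ lies in a piece.

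Let $I$ be the set of $i$ for which $H_i$ contains a cycle. For $i\in I$, let $C_i$ be an inseparable induced subgraph of $H_i$ with as many vertices as possible. It has at least three edges. We claim that every induced subgraph $U$ of $F[S]$ has a coloring with colors from $I$ that contains no induced $C_i$ in color $i$, even if a color from $I$ is prescribed on one edge. The case $U=F[S]$ shows that $F$ is an $L$-host.

We use induction on the number of vertices. If $U$ has a partition $A\cup X\cup B$ as above, color $U[A\cup X]$ and $U[B\cup X]$ one after the other, starting with one that contains the prescribed edge. They share at most one edge, and every induced $C_i$ lies in one of them. So suppose that $U$ is inseparable. The claim is trivial if $U$ has at most two vertices. Otherwise $U$ lies in a piece of some type $i\in I$. Since $|I|\geq2$, we may color $U$, respecting the prescription, so that exactly one edge has a color other than $i$. By maximality, a copy of $C_i$ in $U$ would be all of $U$, so this coloring is as required.

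(c) An induced cycle of $F[S]$ would lie in a piece, so $F[S]$ is a forest. Root its components and divide its edges according to the parity of their distance from the root. This gives two star forests, to which we assign the colors of two $H_i$ that are not star forests.
\end{proof}

Very few forests are near-joins. For $b\geq2$ and $\ell\in\{2,3\}$, let the \emph{broom} $B_{b,\ell}$ be obtained from $K_{1,b}$ by replacing one edge by a path of length $\ell$.

\begin{lemma}\label{lem:forests}
If a forest with no isolated vertices is a near-join, then it is a star, a broom, or $K_{1,a}\sqcup K_2$ for some $a\geq1$.
\end{lemma}

To see this, note that a forest which is a join must be a star, and that at most one edge can run between this star and the deleted clique. If there is no such edge, we have a star or $K_{1,a}\sqcup K_2$. If there is one, we have a star with a pendant path of length one or two, which is a star or a broom.

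The next lemma deals with stars and brooms. Part (a) is an induced analogue of \L uczak's result \cite{Luczak}. The use of regular graphs without a suitable factor in part (c) is familiar from the ordinary problem for stars \cite{BEL,BEFRS}.

\begin{lemma}\label{lem:trees}
Suppose that one of the following holds.
\begin{enumerate}
\item $H_1$ contains a cycle and $H_2,\dots,H_r$ are trees.
\item All the $H_i$ are stars.
\item $H_1$ is a broom and $H_2,\dots,H_r$ are stars.
\end{enumerate}
Then for every $L$ there is a graph $F$ such that every disjoint union of one or more copies of $F$ is an $L$-host.
\end{lemma}
\begin{proof}
In each case, our colorings of small subgraphs will avoid, in each color $i$, a fixed connected induced subgraph of $H_i$. It therefore suffices to consider a single copy of $F$. Throughout, $S$ is a set of at most $L$ vertices.

(a) Let $k$ be the largest order of any $H_i$. Take a $|V(H_1)|$-uniform hypergraph of girth greater than $\max\{L,k\}$ and chromatic number greater than $k^{r-1}$, and form $F$ by placing a copy of $H_1$ on each hyperedge. These copies are induced, as two hyperedges share at most one vertex.

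Given a good coloring, choose from each hyperedge an edge whose color is not $1$. The chosen edges form a graph of chromatic number greater than $k^{r-1}$. Hence for some $i\geq2$, the chosen edges of color $i$ form a graph of chromatic number greater than $k$. This graph has a subgraph of minimum degree at least $k$, and so contains the tree $H_i$. Two non-adjacent vertices of this tree are connected in the incidence graph by a path through at least two hyperedges. By the girth condition they lie in no common hyperedge. Thus the tree is induced in $F$, a contradiction.

By the girth condition again, every cycle of $F[S]$ lies in a single hyperedge, and hence so does every $2$-connected block. Order the blocks so that each meets the union of the earlier ones in at most one vertex. In each $2$-connected block, give color $2$ to one edge disjoint from the earlier blocks. Give all other edges color $1$. Color $2$ is a matching, so it contains no $H_2$. If $C$ is a $2$-connected induced subgraph of $H_1$ of largest order, then every induced $C$ in $F[S]$ is an entire block, and so has an edge of color $2$.

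(b) Say that $H_1=K_{1,a}$ is the largest star. Take an $a$-uniform hypergraph of girth greater than $L$ and chromatic number greater than $r$. Form $F$ by joining two vertices when they lie in no common hyperedge, and then adding a vertex $x$ adjacent to all the others. In every $r$-coloring, the edges from $x$ to some hyperedge all have the same color. They form an induced $K_{1,a}$, so $F$ is induced Ramsey.

As the incidence graph on $S\setminus\{x\}$ is a forest, we can greedily define $\psi\colon S\to\{1,\dots,a\}$ so that vertices in a common hyperedge receive different values. In other words, $\psi$ is injective on every independent set of $F[S]$. Give an edge $uv$ color $2$ if $\psi(u)=\psi(v)$, and color $1$ otherwise. There is no induced $K_{1,2}$ in color $2$. The leaves of an induced $K_{1,a}$ take all $a$ values, so one of its edges has color $2$.

(c) Write $H_1=B_{b,\ell}$ and $H_i=K_{1,a_i}$ for $i\geq2$, and let $a=1+\sum_{i\geq2}(a_i-1)\geq2$. Call color $1$ red and all other colors blue. Our graph $F$ will have girth greater than $\max\{L,5\}$, so all its stars and brooms are induced. In a good coloring, every blue degree is therefore at most $a-1$. Conversely, a forest of maximum degree at most $a-1$ is a union of $a-1$ matchings, of which we can give $a_i-1$ to color $i$. So to color $F[S]$, it is enough to avoid a red $H_1$ while keeping all blue degrees at most $a-1$.

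First let $\ell=2$. Start with a path $h_0c_1h_1\cdots c_Lh_L$. Attach $b-1$ leaves to each $h_j$, and then enough new neighbors, called \emph{guards}, to bring its degree to $a+b-1$. Attach $a$ leaves to each guard, and let $F$ be the resulting tree. In a good coloring, $h_j$ has red degree at least $b$, so it has a red edge to a non-leaf $w$. As there is no red $B_{b,2}$, this is the only red edge at $w$. Guards have red degree at least two, so $w$ is one of $c_1,\dots,c_L$. We have thus matched $L+1$ vertices into $L$ vertices, which is impossible.

The set $S$ misses some $h_m$. In $F-h_m$, color red two leaf edges at each guard, and for each $j\neq m$, the leaf edges at $h_j$ and the edge leading from $h_j$ towards $h_m$. Color the rest blue. The red graph is a star forest, and all blue degrees are at most $a-1$.

Now let $\ell=3$. We need an $a$-regular graph $J$ of girth greater than $\max\{L,5\}$ with no perfect matching. Take an $a$-regular graph of such girth \cite{ES}, doubling it if necessary so that its order is even. Subdivide one edge in each of $\lfloor a/2\rfloor$ disjoint copies, and identify the new vertices to one vertex $z$. The result has odd order, and serves as $J$ if $a$ is even. If $a$ is odd, take $a$ copies of it and join their vertices $z$ to a new vertex. Deleting this vertex leaves at least three odd components, so again there is no perfect matching.

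Form $F$ by attaching $b-1$ leaves to each vertex of $J$. In a good coloring, each vertex of $J$ has red degree at least $b$, and so lies in a red edge of $J$. These edges cannot form a perfect matching, so $J$ has a red path $uvw$. Together with $b-1$ further red edges at $u$ and one at $w$, this gives a red $B_{b,3}$, a contradiction.

The part of $J$ inside $S$ is a forest, and hence a union of $a$ matchings. Color one of them red, along with all the leaf edges, and color the rest blue. All blue degrees are at most $a-1$, and unlike $B_{b,3}$, the red graph contains no path of length four.
\end{proof}

The last graph to consider is the two-edge matching $2K_2$. Here we use a chain along which a color is forced to propagate, in the spirit of the signal senders of \cite{BEL}.

\begin{lemma}\label{lem:matching}
If $H_1$ is a near-join and $H_2=\dots=H_r=2K_2$, then an $L$-host exists for every $L$.
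\end{lemma}
\begin{proof}
Suppose first that $H_1=2K_2$. Let $J$ be a graph of girth greater than $\max\{L,4\}$ and chromatic number greater than $r$. Form $F$ from the complement of $J$ by attaching a pendant edge $p_v$ to each vertex $v$. As $J$ has no $4$-cycle, the induced copies of $2K_2$ in $F$ are the pairs $\{p_u,p_v\}$ with $uv\in E(J)$, and the pairs $\{uw,p_v\}$ in which $v$ is the unique common neighbor of $u$ and $w$ in $J$. The pairs of the first kind make $F$ induced Ramsey. In an induced subgraph on at most $L$ vertices, the pendant edges correspond to a forest in $J$, so we can color them properly with two colors. Each other edge lies in at most one induced $2K_2$, and we color it differently from its partner.

Now suppose that $H_1\neq2K_2$. Since joins are connected, $H_1$ has a component $C$ with at least three vertices, and its only other possible component is a single edge. Fix two edges $e^-,e^+$ of $C$ with a common end. For $e\in\{e^-,e^+\}$, let $Z(e)$ consist of the ends of $e$ and the vertices of $H_1$ adjacent to neither end. Note that $e^+\not\subseteq Z(e^-)$ and $e^-\not\subseteq Z(e^+)$.

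Take disjoint copies $Q_0,\dots,Q_L$ of $H_1$. We specify some pairs of vertex sets, which we call \emph{links}; the two sets are the \emph{sides} of the link. For $1\leq j\leq L$, link the set $Z(e^+)$ in $Q_{j-1}$ to the set $Z(e^-)$ in $Q_j$. Call the edges $e^+$ of $Q_0,\dots,Q_{L-1}$ and the edges $e^-$ of $Q_1,\dots,Q_L$ \emph{active}. For every other edge $f$ of every $Q_j$, take a new copy $R_f$ of $H_1$, and link the set of ends of $f$ to $V(R_f)$. The copies and their links form a tree. Let $F_0$ be obtained by joining every two vertices in different copies, unless they lie on opposite sides of a link. Let $F$ be the disjoint union of $F_0$ and $r-2$ extra copies of $H_1$.

Suppose that $F$ has a good coloring. Each of our copies of $H_1$ has an edge whose color is not $1$. If such a color appears in an extra copy, then it appears nowhere outside that copy. Hence $F_0$ uses only one color other than $1$, say red. Each $R_f$ has a red edge, so $f$ is not red. Thus every $Q_j$ has a red active edge, and in particular $e^+$ is red in $Q_0$. If $e^+$ is red in $Q_{j-1}$, then $e^-$ is not red in $Q_j$, so $e^+$ is red in $Q_j$. This is a contradiction when $j=L$, as $e^+$ is not active in $Q_L$.

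Every set of at most $L$ vertices misses some $Q_m$, so it remains to color $F-V(Q_m)$. Give color $2$, which we call red, to the following edges: all edges between different copies, the edge $e^+$ of $Q_j$ for $j<m$, the edge $e^-$ of $Q_j$ for $j>m$, and the edge $e^+$ of each $R_f$. Give the edges $e^+$ of the extra copies the distinct colors $3,\dots,r$, and give all remaining edges color $1$. A connected graph in color $1$ lies within one copy, so there is no induced $C$ in color $1$. We must only rule out two red edges $xy,x'y'$ forming an induced $2K_2$.

Suppose first that both edges run between copies, with $x\in P$ and $y\in P'$. Non-adjacent vertices lie in equal or linked copies, and the links form a tree. Hence $P$ and $P'$ are linked, and we may assume that $x'\in P$ and $y'\in P'$. The non-edges $xy'$ and $x'y$ show that $x$ and $y$ lie on opposite sides of this link. This is impossible, as $xy$ is an edge.

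We may therefore assume that $xy$ is the unique red edge of a copy $P$. Exactly one link has a side containing both $x$ and $y$, and this side contains every vertex of $P$ adjacent to neither of them. So $x'$ and $y'$ lie in the union of the two sides of this link. There are no edges between the sides and no other red edges in $P$, so $x'y'$ lies in the opposite side. If $P=R_f$, that side is the edge $f$, which is not red. If $P=Q_j$ with $j<m$, it is the set $Z(e^-)$ of $Q_{j+1}$. This copy has either been deleted or has $e^+\not\subseteq Z(e^-)$ as its only red edge. The case $j>m$ is symmetric. So the coloring is good.
\end{proof}

We now put the cases together. The passage from $L$-hosts to minimal graphs is a standard argument, used for forests in \cite{NR} and for a different Ramsey property in \cite{Wigderson}.

\begin{proof}[Proof of \cref{thm:main}]
Suppose that some $H_i$ is edgeless, and choose such an $H_i$ of least order. If $F$ has no induced $H_i$, then giving every edge color $i$ is good. So $H_i$ is the only minimal graph. Suppose next that, after reordering, each of $H_2,\dots,H_r$ has exactly one edge. An edge may receive a color $i\geq2$ precisely when it lies in no induced $H_i$. Hence $F$ is induced Ramsey if and only if it has an induced $H_1$ each of whose edges lies in an induced $H_i$ for every $i\geq2$. This is witnessed by a bounded number of vertices, so there are finitely many minimal graphs.

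For the converse, it suffices to find an $L$-host for every $L$. Indeed, an $L$-host contains a minimal induced Ramsey graph as an induced subgraph, and this subgraph has more than $L$ vertices. We may discard those $H_i$ that have exactly one edge, together with their colors, and delete the isolated vertices of the others. This is because an $L$-host for the resulting tuple becomes one for the original tuple when sufficiently many isolated vertices are added to it. We are now in the setting of the lemmas above.

By \cref{lem:general}, we may assume that every $H_i$ is a near-join, that at most one of them contains a cycle, and that if none does, then at most one is a broom. By \cref{lem:matching}, we may also assume that at least two of them differ from $2K_2$.

Discard all the graphs $2K_2$, and replace each $K_{1,a}\sqcup K_2$ with $a\geq2$ by $K_{1,a}$. By \cref{lem:forests}, the new tuple falls under one of the cases of \cref{lem:trees}, after reordering. Let $F$ be the graph given by that lemma, and let $F'$ be the disjoint union of $r+1$ copies of $F$. Every induced subgraph of $F'$ on at most $L$ vertices has a coloring that is good for the new tuple, and hence for the old one.

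Now consider any $r$-coloring of $F'$. Each copy of $F$ either has an edge in a discarded color, or contains an induced copy of a member of the new tuple in the corresponding color. Two copies of $F$ yield the same color $i$. If $H_i$ was left unchanged, we already have an induced $H_i$ in color $i$. Otherwise $H_i=K_{1,a}\sqcup K_2$ for some $a\geq1$, and we take the star from one copy and an edge from the other. Thus $F'$ is an $L$-host.
\end{proof}

Our dense hosts contain many edges whose only role is to prevent unwanted induced copies. For this reason, the proof does not in general give graphs in which every edge is essential, and we leave that variant open.

\begin{qu}
For which tuples $(H_1,\dots,H_r)$ are there infinitely many induced Ramsey graphs $F$ with no isolated vertices such that $F-e$ has a good coloring for every edge $e$?
\end{qu}

\end{document}
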